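\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ch}{ch}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
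\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Cp}{\CC_p}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Af}{\mathbb{A}_{\mathrm f}}
\newcommand{\Pif}{\Pi_{\mathrm f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Oh}{\widehat{\cO}^{+}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\bfj}{\mathbf{j}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\AF}{\mathrm{AF}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Hf}{H^1_{\mathrm f}}
\newcommand{\Dcris}{\mathbb{D}_{\mathrm{cris}}}
\newcommand{\stbt}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
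\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A direct reciprocity law for Asai--Flach classes, and the Bloch--Kato conjecture for $\operatorname{GO}(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

When the $L$-function of a geometric $p$-adic Galois representation has a non-zero critical value, the Bloch--Kato conjecture predicts that the corresponding Selmer group is zero. An Euler system can prove this, provided that it is non-trivial locally at $p$. To show that, one needs an \emph{explicit reciprocity law}, which expresses the dual exponentials of the classes in terms of critical $L$-values. This paper concerns the Asai representation of a Hilbert modular form over a real quadratic field. Its Euler system was constructed by Lei, Loeffler and Zerbes \cite{LLZ}. The reciprocity law and its arithmetic consequences are due to Grossi, Loeffler and Zerbes \cite{GLZ}.

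The classes at critical twists are defined as $p$-adic limits, and \cite{GLZ} reaches them indirectly, by the method of \cite{BDP,BDR,KLZ}. It first computes Bloch--Kato logarithms at non-critical twists, using syntomic cohomology and higher Coleman theory. It then deforms both sides in three variables, constructs a meromorphic Eichler--Shimura isomorphism, and deals with its possible poles by a leading-term argument. Huang, Kazi and Marannino \cite{HKM} have since simplified computations of the first kind, in the case of diagonal classes; the passage through families is not affected by their work.

We show that the limit can be computed directly, for a single Hilbert modular form. There are three steps.
\begin{enumerate}[(1)]
\item At the smallest critical twist, the dual exponential is a Hodge--Tate invariant. Modulo $p^m$ we write it as a cup product $\xi_m\cup\eta$ on a modular curve of level $p^m$. Here $\xi_m$ is made from a Siegel unit, and $\eta$ is a class in coherent $H^1$.
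\item The class $\eta$ is trivial on affine open subsets of an integral model. So the cup product depends only on the restriction of $\xi_m$ to the generic points of the special fibre.
\item At these points the elliptic curve is ordinary, and a short cocycle computation expresses $\xi_m$ in terms of a holomorphic Eisenstein series.
\end{enumerate}

The idea of computing a dual exponential by comparing Kummer classes with differentials modulo $p^m$ is Kato's \cite{Kato99,Kato04}, and Scholl's account of it by Hodge--Tate theory \cite{Scholl} is the closest model for our argument. Reciprocity laws of Kato's type have recently been proved for Siegel modular forms of weight $(3,3)$ \cite{LO} and for theta classes \cite{BSV}. In those works one computes a differential form on a modular curve, or on a product of two. In our case the dual exponential lies in the coherent $H^1$ of a surface, and steps (1) and (2) are what make it accessible to a local computation.

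\subsection{Main results}

We give a new proof of the following theorem, which is Theorem A of \cite{GLZ}.

\begin{introtheorem}\label{thmA}
Let $F$ be a real quadratic field, and $\Pi$ a cuspidal automorphic representation of $\GL_2/F$ of weight $(k_1+2,k_2+2)$, where $k_1>k_2\ge0$ have the same parity. Let $p>2$ be a prime, and $V$ the $p$-adic Asai representation of $\Pi$. Assume that:
\begin{itemize}
\item $p$ splits in $F$, and $\Pi$ is unramified and ordinary at both primes above $p$;
\item the big image condition \textup{(BI)} of \cite[\S9.4]{LLZ} holds for $\Pi$, and for its twists by Dirichlet characters of $p$-power order and conductor prime to some finite set of primes;
\item no integer power of $p$ is a root of the Euler factor of $V$ at $p$.
\end{itemize}
Then:
\begin{enumerate}[(i)]
\item $\Hf(\QQ,V^*(-j))=0$ for $k_2+1\le j\le k_1$;
\item the characteristic ideal of the dual Selmer group over $\QQ(\mu_{p^\infty})$ divides $p^aL_p$ for some $a\ge0$, where $L_p$ is the (primitive) $p$-adic Asai $L$-function.
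\end{enumerate}
\end{introtheorem}

We import two results specific to this setting, both of which are also inputs to \cite{GLZ}. One is the interpolation formula defining $L_p$ (Theorem \ref{thm:Lp}). The other is the Euler system, with the bound that it gives for the Selmer group (Theorem \ref{thm:ES}). Neither says that the Euler system is non-zero. The link between them is the following theorem.

\begin{introtheorem}[Theorem \ref{thm:ERL}]\label{thmB}
For suitable test data, the Coleman map sends the Asai--Flach class of $\Pi$ to
\[ \bigl(c^2-\chi(c)^{-1}c^{2\bfj-k_1-k_2}\bigr)\,L_p, \]
up to a unit in the Iwasawa algebra with $p$ inverted. Here $c$ is the auxiliary integer in the definition of the Siegel units, and $\chi$ is the restriction to $\QQ$ of the central character of $\Pi$.
\end{introtheorem}

This holds for the Asai--Flach class itself, so there are no exceptional $\Pi$ for which the Euler system has to be modified. After fixing notation in \S\S2--3, we construct the Hodge--Tate classes needed for step (1) in \S4. The three steps are carried out in \S5, where the main point is Proposition \ref{prop:generic}. We deduce Theorem \ref{thmB} in \S6 and Theorem \ref{thmA} in \S7.

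\section{Conventions}

\subsection{Fields and characters}

Throughout, $F$, $\Pi$ and $p$ are as in Theorem \ref{thmA}. We put
\[ d=k_1-k_2,\qquad j_0=k_2+1, \]
so $d\ge2$ is even. Let $D$ be the discriminant of $F$, and let $H=\GL_2\subset G=\operatorname{Res}_{F/\QQ}\GL_2$. We fix an isomorphism $\CC\cong\Qbar_p$. The embeddings $\sigma_1,\sigma_2$ of $F$ then correspond to the primes $\pp_1,\pp_2$ above $p$. The coefficient field $E$ is a finite extension of $\Qp$, which we enlarge when necessary.

The cyclotomic character $\varepsilon$ has Hodge--Tate weight $1$, and identifies $\Gal(\QQ(\mu_{p^\infty})/\QQ)$ with $\Zp^\times$; we write $\gamma_b$ for the element corresponding to $b$. Let $K_m=\Qp(\mu_{p^m})$ and $\Lambda=\cO_E[[\Zp^\times]][1/p]$, with tautological character $\bfj$. Characters of $\Zp^\times$ are written additively, so $j-\nu$ means $b\mapsto b^j\nu(b)^{-1}$. A Dirichlet character $\nu$ has Gauss sum $G(\nu)$. As an id\`ele class character it sends a uniformiser at a good prime $\ell$ to $\nu(\ell)$, so it restricts to $\nu^{-1}$ on $\widehat\ZZ^\times$.

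\subsection{Bounded denominators}

Most of our objects depend on an integer $m\ge1$. A power of $p$ is \emph{bounded} if it is independent of $m$, and of any choice of point on the modular curve of level $p^m$. We allow sections and classes with bounded denominators; these are cleared, by a common factor, before reducing modulo $p^m$. We write $a\approx b$ if $a-b$ is killed by a bounded power of $p$. A sign $\pm$ depends only on conventions, and never on $m$ or on a point.

\section{Setup: the $L$-function and the Euler system}

\subsection{The Asai representation}

Let $\alpha_i,\beta_i$ be $p^{(k_i+1)/2}$ times the unitary Satake parameters of $\Pi$ at $\pp_i$, with $\alpha_i$ a $p$-adic unit, and put $\alpha=\alpha_1\alpha_2$. By ordinarity, $V^*$ has a $G_{\Qp}$-stable flag
\[ V^*=\cF^0\supset\cF^1\supset\cF^2\supset\cF^3\supset0. \]
Its graded pieces are crystalline characters, of weights $0,\ k_2+1,\ k_1+1,\ k_1+k_2+2$. The character
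\[ M=(\cF^1/\cF^2)(-j_0) \]
is unramified, and Frobenius acts on $\Dcris(M)$ by $p^{j_0}/\alpha_1\beta_2$.

Let $L(\Pi,\nu,s)$ be the primitive Asai $L$-function twisted by $\nu$, normalised to have centre $(k_1+k_2+3)/2$.

\begin{theorem}[{\cite[Theorem C]{GLZL}}]\label{thm:Lp}
There are $L_p\in\Lambda$ and non-zero constants $\Omega_j$ such that, for $j_0\le j\le k_1$ and $\nu$ of conductor $p^r$,
\[ L_p(j-\nu)=\Omega_j\,L(\Pi,\nu,1+j)\times
\begin{cases}
G(\nu)^{-2}\Bigl(\dfrac{p^{2j+2}}{\alpha_1^2\alpha_2\beta_2}\Bigr)^r& r\ge1,\\[3mm]
\bigl(1-\frac{p^j}{\alpha_1\alpha_2}\bigr)\bigl(1-\frac{p^j}{\alpha_1\beta_2}\bigr)\bigl(1-\frac{\beta_1\alpha_2}{p^{j+1}}\bigr)\bigl(1-\frac{\beta_1\beta_2}{p^{j+1}}\bigr)& r=0.
\end{cases}\]
\end{theorem}

\begin{note}\label{note:nonzero}
All these values are non-zero. For the last factor this is our hypothesis at $p$. The $L$-values lie at distance at least $\frac12$ from the centre, so they are non-zero by the transfer to $\GL_4$ \cite{Ram}, the theorem of Jacquet and Shalika \cite{JS}, and the functional equation.
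\end{note}

\begin{definition}
Let $\TT\subset V^*$ be a Galois-stable lattice, $A=\operatorname{Hom}(\TT,\mu_{p^\infty})$, and $A^+\subset A$ the annihilator of $\TT\cap\cF^2$. The Selmer group consists of the classes in $H^1(\QQ(\mu_{p^\infty}),A)$ which are locally trivial away from $p$, and which come from $A^+$ at $p$. We write $\fS$ for its Pontryagin dual, tensored with $\Qp$.
\end{definition}

Part (ii) of Theorem \ref{thmA} says that $\operatorname{char}_\Lambda\fS$ divides $L_p$. Our $L_p$ is the function denoted by $L_{p,\mathrm{As}}(\Pi,1+\bfj)$ in \cite{GLZ}. Twisting $A$ by a power of $\varepsilon$ would only shift the variable.

\subsection{The Hilbert modular surface}\label{ss:surface}

Let $N$ be an integer prime to $p$, divisible by $D$ and by the level of $\Pi$. Let $Y_G$ be the moduli space of polarised Hilbert--Blumenthal surfaces $\cA$ with full level $N$ structure and $\Gamma_0(p)$-structure. The polarisation module runs over prime-to-$p$ representatives of the narrow class group. The Shimura variety for $G$ of the corresponding level $U$ is the quotient of $Y_G$ by a finite group.

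Choose a projective toroidal compactification over $\Zp$ of the moduli space with no level at $p$, and let $\XX_G$ be its normalisation in $Y_{G,\Qp}$. The generic fibre $X_G$ is a toroidal compactification of $Y_{G,\Qp}$, with boundary $D_G$.

Let $T_i$ be the $\pp_i$-adic Tate module of $\cA$. Let $\omega_i$ and $\omega_i'$ be the $\sigma_i$-components of the sheaves of invariant differentials of $\cA$ and $\cA^\vee$. We put
\[ \cP=\Sym^{k_1}T_1^\vee\otimes\Sym^{k_2}T_2^\vee,\qquad
\omega^\natural=(\omega_1')^{-k_1}\otimes\omega_2'\otimes\omega_2^{k_2+1}. \]
Thus $\cP$ consists of polynomial functions on $T_1\times T_2$, and $\omega^\natural$ is a line bundle on $\XX_G$ of weight $(-k_1,k_2+2)$. After inverting $p$, both are functorial for isogenies, and $F^\times$ acts on both by $\sigma_1^{k_1}\sigma_2^{k_2}$. As usual, the action of $G(\Af)$ on their cohomology is defined by twisting both by the same character of the determinant, which is trivialised using the polarisation. We use the following standard facts \cite{Harder,Harris}, \cite[\S4]{LLZ}.
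\begin{itemize}
\item Since $k_1\ne k_2$, the group $H^i(Y_{G,\Qbar},\cP^\vee)$ is finite for $i\ne2$. The $\Pif$-part of $H^2_c(Y_{G,\Qbar},\cP)\otimes E$ is $\Pif^U\otimes V$. So, by Poincar\'e duality, a vector $\phi\in\Pif^U$ defines a map $\pr_\phi:H^2(Y_{G,\Qbar},\cP^\vee(2))\to V^*$.
\item There is a Hecke-equivariant map $\phi\mapsto\eta_\phi$ from $\Pif^U$ to $H^1(X_G,\omega^\natural(-D_G))\otimes E$. In Dolbeault cohomology, $\eta_\phi$ is represented by the cusp form with finite part $\phi$ which is antiholomorphic at $\sigma_1$ and holomorphic at $\sigma_2$.
\item We normalise $\Pi$ to be unitary. If $u\in G(\Af)$ has determinant in $\Af^\times$, then its untwisted action on these classes, by isogenies, is $|\det u|^{-(k_1+k_2)/2}\,\Pif(u)$.
\end{itemize}

\subsection{Modular curves and Eisenstein series}

Let $Y_m$ be the modular curve of full level $Np^m$, with universal curve $\cE$, Tate module $T=T_p\cE$ and Hodge bundle $\omega$. Let $\XX_m$ be its compactified Katz--Mazur model over $\Zp$ \cite{KM}, with generic fibre $X_m$. The scheme $\XX_m$ is normal and finite over the $j$-line. Hence each component of its special fibre contains a cusp, and is generically ordinary.

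Let $(z,x)$ be the universal basis of $T/p^m$, corresponding to the row vectors $(1,0)$ and $(0,1)$. We put
\[ y=z-x,\qquad \zeta=\langle z,x\rangle\in\Zp(1)/p^m, \]
and we view $Y_m$ over $\QQ(\mu_{p^m})$ by identifying $\zeta$ with $e^{2\pi i/p^m}$.

\begin{definition}
The finite map $\iota_m:Y_m\to Y_{G,\QQ(\mu_{p^m})}$ sends $\cE$ to the quotient of $\cE\otimes\cO_F$ whose Tate modules are
\[ T_1=T+p^{-m}\Zp\,y,\qquad T_2=T+p^{-m}\Zp\,z, \]
with $\Gamma_0(p)$-structure generated by $x$.
\end{definition}

Ad\`elically, $\iota_m$ is the inclusion of $H$ followed by right translation by $u_m=\stbt{p^m}{(1,0)}{0}{1}\in G(\Qp)$, where $(1,0)\in F_{\pp_1}\times F_{\pp_2}$. With $p$ inverted, we always identify sheaves attached to $\iota_m^*\cA$ and to $\cE\otimes\cO_F$ by means of the quotient isogeny. In particular $\iota_m^*\omega^\natural=\omega^{2-d}$ on $X_m$.

\begin{lemma}\label{lem:extend}
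The map $\iota_m$ extends to a morphism $\XX_m\to\XX_G$.
\end{lemma}

\begin{proof}
Since $\XX_m$ is normal, we may forget the level at $p$ on the target. Away from the cusps, $y$ and $z$ each belong to a Drinfeld basis. They therefore generate finite flat subgroups, and we can form the quotient. Around a cusp, this quotient is a split degeneration whose periods are roots of unity times powers of the single parameter $q^{1/Np^m}$. Their valuations lie on one ray, hence in one cone, which is the criterion for mapping to a toroidal compactification (cf.~\cite[IV.5.7]{FC}).
\end{proof}

Fix an integer $c>1$ prime to $6Np$. Let $\Phi$ be the characteristic function of a coset $v+a(\widehat\ZZ^{(p)})^2$, where $a\in\QQ_{>0}$ is a unit away from $N$, and $v\in\frac aN\ZZ^2$. Then
\[ \Phi_m:=\Phi\otimes\ch\bigl((0,1)+p^m\Zp^2\bigr)=\ch(w+Q\widehat\ZZ^2),\qquad Q=ap^m, \]
for some $w=(w_1,w_2)\in\frac aN\ZZ^2$. In terms of the Siegel units and Eisenstein series of \cite[\S\S1, 3]{Kato04}, we define, for even $k\ge2$,
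\[ g_m={}_cg_{w/Q}\in\cO(Y_m)^\times,\qquad
F^{(k)}_m=Q^{k-2}\bigl(c^2F^{(k)}_{w/Q}-c^{2-k}F^{(k)}_{cw/Q}\bigr)\in H^0(X_m,\omega^k). \]
Recall that $g_m$ is the value, at the torsion point $w/Q$, of a function ${}_c\theta$ which is invertible on $\cE-\cE[c]$. Under the Kodaira--Spencer isomorphism we have $\dlog g_m=-F^{(2)}_m$.

Let $h(x)\in\omega/p^m$ be the pullback of $dt/t$ by the homomorphism $\cE[p^m]\to\mu_{p^m}$ given by pairing with $x$. The next lemma is the congruence underlying Katz's Eisenstein measure \cite{Katz}.

\begin{lemma}\label{lem:Katz}
The sections $p^mF_m^{(k)}$ have bounded denominators on $\XX_m$. At each generic point of the special fibre,
\[ p^mF^{(k)}_m\approx h(x)^{k-2}\cdot p^mF^{(2)}_m \pmod{p^m}. \]
\end{lemma}

\begin{proof}
As $\XX_m$ is normal and each component contains a cusp, both claims can be checked on $q$-expansions. Changing the cusp only changes $w$, and at every cusp $h(x)=\pm w_1\,dt/t$. By \cite[Proposition 3.10]{Kato04},
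\[ Q^{k-1}F^{(k)}_{w/Q}=-\frac{Q^{k-1}}{k}B_k\Bigl(\Bigl\{\frac{w_1}Q\Bigr\}\Bigr)
+\sum_{\substack{u\in w_1+Q\ZZ,\ n\in\ZZ\\ un>0}}\operatorname{sgn}(u)\,u^{k-1}e^{2\pi inw_2/Q}q^{un/Q}. \]
For the non-constant terms, use $u^{k-1}\equiv w_1^{k-2}u\bmod p^m$, and likewise with $cw$ in place of $w$. For the constant term, take $0\le w_1<Q$ and put $n_0=\lfloor cw_1/Q\rfloor$. Since $B_k(X)=X^k-\frac k2X^{k-1}+\cdots$, the constant term of $QF_m^{(k)}$ is
\[ \approx\bigl(\tfrac{c^2-c}{2}-cn_0\bigr)w_1^{k-1}\pmod{p^m}.\qedhere \]
\end{proof}

\subsection{Asai--Flach classes}

Write $\kappa$ for the Kummer map. The point $x$ gives sections of $T_1/p^m$ and $T_2/p^m$ over $Y_m$, so evaluation at $(x,x)$ is a section of $\iota_m^*\cP^\vee/p^m$.

\begin{definition}
We put
\[ \AF_m(\Phi)=\iota_{m,*}\bigl(\kappa(g_m)\otimes\mathrm{ev}_{(x,x)}\bigr)\in H^3\bigl(Y_{G,\QQ(\mu_{p^m})},\cP^\vee(2)/p^m\bigr). \]
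A \emph{test datum} is a finite sum $\sum_i\phi_i\otimes\Phi_i$, where each $\Phi_i$ is as above, and each $\phi_i\in\Pif^U$ has eigenvalues $\alpha_1,\alpha_2$ for the normalised operators $U_{\pp_1},U_{\pp_2}$.
\end{definition}

Since the geometric cohomology is finite outside degree $2$, the Hochschild--Serre spectral sequence gives a class $\pr_\phi\AF_m(\Phi)\in H^1(\QQ(\mu_{p^m}),\TT/p^m)$, with bounded denominators.

For $\bfz\in H^1_{\Iw}(\Qp(\mu_{p^\infty}),\cF^1)$, let $\bfz_r\in H^1(K_r,M)$ be the class obtained by twisting by $\zeta^{-j_0}$ and projecting to level $r$. The Coleman map attaches to $\bfz$ an element $\Col(\bfz)\in\Dcris(M)\otimes\Lambda$ (see \cite[\S8.2]{KLZ}). For $\nu$ of conductor $p^r>1$, it satisfies
\begin{equation}\label{eq:Col}
\Col(\bfz)(j_0-\nu)=\frac1{G(\nu)}\Bigl(\frac{p^{j_0+1}}{\alpha_1\beta_2}\Bigr)^r\sum_{b\in(\ZZ/p^r)^\times}\nu(b)\,\gamma_b\exp^*(\bfz_r).
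\end{equation}

\begin{theorem}[Lei--Loeffler--Zerbes, Grossi]\label{thm:ES}
For every test datum and every $c$, there is a class $\bfz\in H^1_{\Iw}(\QQ(\mu_{p^\infty}),V^*)$ with the following properties.
\begin{enumerate}[(i)]
\item Its image in $H^1(\QQ(\mu_{p^m}),\TT/p^m)$ is $\approx\alpha^{-m}\sum_i\pr_{\phi_i}\AF_m(\Phi_i)$.
\item Its localisation at $p$ lies in the Iwasawa cohomology of $\cF^1$.
\item The ideal $\operatorname{char}_\Lambda\fS$ divides $\Col(\bfz)$. (The characteristic ideal is taken to be zero on any component where $\fS$ is not torsion.)
\end{enumerate}
\end{theorem}

\begin{remark}
For the new vector and the standard Siegel unit, this is \cite[Theorems B and C]{LLZ}, up to normalising $\bfz$ by a unit; see Corollary 9.2.3 and Theorem 9.5.3 there. As in \cite[\S13.2]{GLZ}, we allow other data at the primes dividing $N$ in order to obtain the primitive $L$-function. The norm relations in this generality are proved in \cite{Grossi}; see also \cite{Grout}. Nothing else in the proof depends on these data. Part (ii) holds because the untwisted classes are motivic, and part (iii) is the general bound of \cite[\S12]{KLZ} for an Euler system satisfying (ii).
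\end{remark}

\section{Classes in Hodge--Tate cohomology}

In this section and the next, all varieties are base-changed to $\Qp$, and are regarded as adic spaces when appropriate.

\subsection{The Hodge--Tate sequence}\label{ss:HT}

On the pro-\'etale site of $Y_G$, let $\cL_i$ and $\cK_i$ be the image and the kernel of the Hodge--Tate map $T_i\otimes\Oh\to\omega_i'\otimes\Oh$. Thus
\[ 0\to\cK_i\to T_i\otimes\Oh\xrightarrow{\ h_i\ }\cL_i\to0 \]
is exact, and $\cK_i$, $\cL_i$ are invertible $\Oh$-modules. The cokernel of the Hodge--Tate map is killed by $p$ \cite{Fargues}. So $\cL_i$ lies between $p\omega_i'\otimes\Oh$ and $\omega_i'\otimes\Oh$; dually, the same holds for $\cK_i^{-1}(1)$ and $\omega_i$. Hence
\[ \cN=\cL_1^{-k_1}\cL_2\,\cK_2^{-j_0}(j_0) \]
agrees with $\omega^\natural\otimes\Oh$ up to a bounded power of $p$. On a modular curve we use the notation $\cK,h,\cL$ for the same objects attached to $T$.

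Let $Y$ be $Y_G$ or $Y_m$, with compactification $\jmath:Y\to X$. For each of these sheaves $\cG$, the quotient $\cG/p^n$ is an \'etale sheaf, and we put $H^i_c(Y,\cG/p^n)=H^i(X,\jmath_!(\cG/p^n))$. A class with coefficients in $\cG$ means a compatible system of classes modulo $p^n$, for all $n$.

Let $\mathbb L$ be a lisse $\ZZ/p^n$-sheaf on the variety $Y$. By Scholze's comparison theorem \cite[Theorem 3.13]{Scholze}, the map
\[ H^i_c(Y_{\Cp},\mathbb L)\otimes\cO_{\Cp}\to H^i_c(Y_{\Cp},\mathbb L\otimes\Oh) \]
is an almost isomorphism. Regard the Galois module $\cO_{\Cp}/p^n$ as a sheaf pulled back from $\operatorname{Spec}\Qp$. By Hochschild--Serre, the kernel and cokernel of
\begin{equation}\label{eq:primitive}
H^i_c(Y,\mathbb L\otimes\cO_{\Cp})\to H^i_c(Y,\mathbb L\otimes\Oh)
\end{equation}
are then killed by a power of $p$ depending only on $i$. We identify these two groups, up to bounded denominators. All the trace maps and projection formulae below are thus those of ordinary \'etale cohomology.

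\subsection{Lifting a coherent class}

Let $\eta\in H^1(X_G,\omega^\natural(-D_G))$. A fixed multiple of $\eta$ extends to $\XX_G$. A local section vanishing on $D_G$ is divisible by $p^n$ on a neighbourhood of $D_G$, for each $n$. So $\eta$ defines a class in $H^1_c(Y_G,\cN)$, with bounded denominators.

Restricting polynomials on $T_2\otimes\Oh$ to the line $\cK_2$ gives an exact sequence
\begin{equation}\label{eq:ek}
0\to\Sym^kT_2^\vee\otimes\cL_2^{-1}\xrightarrow{\ h_2\ }\Sym^{k+1}T_2^\vee\otimes\Oh\to\cK_2^{-k-1}\to0.
\end{equation}
Let $e_2^{(k)}\in H^1(Y_G,\Sym^kT_2^\vee\otimes\cL_2^{-1}\cK_2^{k+1})$ be its class, and put $e_2=e_2^{(0)}$. We view $h_1$ as a section of $T_1^\vee\otimes\cL_1$.

\begin{definition}
We put $\eta^{\HT}=h_1^{k_1}\cdot e_2^{(k_2)}\cup\eta\in H^2_c\bigl(Y_G,\cP\otimes\Oh(j_0)\bigr)$.
\end{definition}

\begin{proposition}\label{prop:lambda}
There is a $G_{\Qp}$-equivariant $E$-linear map $\lambda:V^*(-j_0)\to\Cp\otimes E$ such that, for every $\phi\in\Pif^U$, the functional on $H^2(Y_{G,\Qbar_p},\cP^\vee(2-j_0))$ given by pairing with $\eta_\phi^{\HT}$ is $\lambda\circ\pr_\phi$. It vanishes on $\cF^2(-j_0)$.
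\end{proposition}

\begin{proof}
After inverting $p$, the map $h_1$ and the sequence \eqref{eq:ek} are functorial for all isogenies, and do not involve the polarisation. So $\eta\mapsto\eta^{\HT}$ commutes with $G(\Af)$, in the limit over all levels. By Schur's lemma, the image of $\eta_\phi^{\HT}$ in the cohomology over $\Cp$ is $\phi\otimes\lambda$, for some $\lambda\in V(j_0)\otimes\Cp$ independent of $\phi$. This vector is Galois-invariant, because $\eta_\phi^{\HT}$ is defined over $\Qp$. The last claim follows from Tate's theorem \cite{Tate}, since $\cF^2(-j_0)$ has positive weights.
\end{proof}

We do not need to know in advance that $\lambda\ne0$. It induces a linear map from $\Dcris(M)=(M\otimes\Cp)^{G_{\Qp}}$ to $E$, again denoted by $\lambda$. For $\xi\in H^1(K_r,M)$, Kato's description of the dual exponential \cite[II.1.4.1]{Kato93} gives
\begin{equation}\label{eq:exp}
\lambda_*(\xi)=\pm\lambda(\exp^*\xi)\cdot\log\varepsilon\qquad\text{in }H^1(K_r,\Cp)\otimes E.
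\end{equation}

\subsection{Kummer classes on modular curves}

On a modular curve, define $e\in H^1(\cL^{-1}\cK)$ from $T$ in the same way as $e_2$ from $T_2$. After inverting $p$, the Kodaira--Spencer isomorphism identifies $\cL\cK^{-1}(1)$ with $\Omega^1\otimes\widehat\cO$, and both this isomorphism and $e$ are invariant under isogeny.

A theorem of Faltings identifies the Hodge--Tate sequence, up to twist and sign, with the Faltings extension \cite{Faltings}, \cite[\S4.2]{Pan}. We use it in the following form: if $f$ is an invertible function on an affinoid open subset of the curve, then
\begin{equation}\label{eq:Faltings}
\kappa(f)=\pm\dlog f\cup e\qquad\text{in }H^1(\Oh(1))[1/p].
\end{equation}

\begin{lemma}\label{lem:trace}
For $\xi\in H^1(X_m,\Omega^1_{X_m/K_m})$, the \'etale trace of $\xi\cup e\in H^2_c(Y_m,\Oh(1))[1/p]$ is $\pm$ the Serre trace of $\xi$.
\end{lemma}

\begin{proof}
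We may work on one connected component over $\Cp$, where $H^1(\Omega^1)$ is one-dimensional. Choose a small disc away from the cusps, with coordinate $f$. Cover the curve by this disc and the complement of a smaller open disc about $f=0$, and let $\partial$ be the Mayer--Vietoris boundary map. Then $\xi=\partial(\dlog f)$ has Serre trace $\pm1$. By \eqref{eq:Faltings}, $\xi\cup e=\pm\partial\kappa(f)$. Up to sign this is the \'etale class of the point $f=0$, which has trace $1$.
\end{proof}

We also need a version of \eqref{eq:Faltings} in which the denominator does not depend on $f$. Let $\cO_{L_0}$ be the completed strict henselisation of the smooth curve $\XX_0$, of level $N$, at a generic point of its special fibre, and $L_0$ its fraction field.

\begin{lemma}\label{lem:Kummer}
A single power of $p$ kills $\kappa(g)\mp\dlog g\cup e\in H^1(L_0,\Oh(1))$ for all $g\in\cO_{L_0}^\times$.
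\end{lemma}

\begin{proof}
We use a standard argument of Fontaine. Let $t$ be the $j$-invariant, so that $\cO_{L_0}$ is $p$-adically formally \'etale over $\Zp[t^{\pm1}]$. Put $g'=t\,dg/dt$. By \eqref{eq:Faltings} for the one function $t$, it suffices to show that $p$ kills $\kappa(g)-(g'/g)\kappa(t)$.

Let $R$ be the ring of integers of the completed algebraic closure of $L_0$. Let $B=A_{\inf}(R)/(\ker\theta)^2$, and let $J$ be the kernel of $B\to R$. The map $\epsilon\mapsto[\epsilon]-1$ identifies $R(1)$ with $(\zeta_p-1)J$, which contains $pJ$. Choose systems of $p$-power roots $t^\flat,g^\flat$, with Kummer cocycles $\kappa_t,\kappa_g$. There is a unique ring homomorphism $s:\cO_{L_0}\to B$ lifting the inclusion in $R$ and sending $t$ to $[t^\flat]$. For $\gamma\in G_{L_0}$, the difference $\gamma s-s$ is a continuous derivation into $J$, sending $t$ to $t\kappa_t(\gamma)$. Therefore
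\[ \frac{\gamma s(g)}{s(g)}=1+\frac{g'}g\,\kappa_t(\gamma),\qquad\frac{\gamma[g^\flat]}{[g^\flat]}=1+\kappa_g(\gamma). \]
So $\kappa_g-(g'/g)\kappa_t$ is the coboundary of $[g^\flat]/s(g)-1\in J$.
\end{proof}

\section{A congruence modulo $p^m$}

\subsection{Reduction to the modular curve}

Fix $\Phi$, and any class $\eta\in H^1(X_G,\omega^\natural(-D_G))$; it need not be a Hecke eigenvector. The product $F_m^{(d)}\cdot\iota_m^*\eta$ lies in $H^1(X_m,\Omega^1)$. We define
\[ P_m(\eta,\Phi)=\tr_{X_m/K_m}\bigl(F^{(d)}_m\cdot\iota_m^*\eta\bigr)\in K_m,\qquad l_m=p^{-m}\log\varepsilon\in H^1(K_m,\Zp). \]
Cup product, followed by the trace on $H^5_c$, pairs $\AF_m(\Phi)\otimes\zeta^{-j_0}$ with $\eta^{\HT}$.

\begin{theorem}\label{thm:cong}
The numbers $p^mP_m(\eta,\Phi)$ have bounded denominators, and
\[ \bigl\langle\AF_m(\Phi)\otimes\zeta^{-j_0},\ \eta^{\HT}\bigr\rangle\approx\pm j_0\cdot p^mP_m(\eta,\Phi)\cdot l_m\qquad\text{in }H^1(K_m,\cO_{\Cp}/p^m). \]
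\end{theorem}

From now on we omit $\iota_m^*$ from the notation. The inclusions $T\subset T_i$ give $\cL\subset\cL_1$ and $\cK\subset\cK_2$. By Lemma \ref{lem:Katz}, $p^mF_m^{(d)}$ is therefore a section, with bounded denominators, of
\[ \cL^{k_1}\cK^{k_2}(-k_2)\subset\cL_1^{k_1}\cK_2^{k_2}(-k_2). \]
So we can define two classes in $H^2(Y_m,\cN^{-1}(1)/p^m)$:
\begin{align*}
\xi_m&=\kappa(g_m)\cup h_1(x)^{k_1}e_2^{(k_2)}(x)\otimes\zeta^{-j_0},\\
\xi_m'&=j_0\cdot p^mF_m^{(d)}\cdot l_m\cup e_2.
\end{align*}
By the projection formula, the left-hand side of Theorem \ref{thm:cong} is the image of $\xi_m\cup\eta$ under the trace map
\begin{equation}\label{eq:tr3}
H^3_c(Y_m,\Oh(1)/p^m)\to H^1(K_m,\cO_{\Cp}/p^m).
\end{equation}
We shall show that $\xi_m$ can be replaced by $\pm\xi_m'$.

\subsection{Restricting to generic points}

By a \emph{generic field} we mean the fraction field $L$ of the completed strict henselisation of $\XX_m$ at a generic point of its special fibre.

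\begin{lemma}\label{lem:generic}
If $\xi\in H^2(Y_m,\cN^{-1}(1)/p^m)$ restricts to zero over every generic field, then $\xi\cup\eta=0$.
\end{lemma}

\begin{proof}
Let $L'$ be the completed local field at a generic point, before strict henselisation. Then $\xi$ vanishes over a finite unramified extension of $L'$. Multiplying by an integral element of trace $1$ and corestricting, we see that $\xi$ vanishes over $L'$.

The point $\operatorname{Spa}(L',\cO_{L'})$ is the limit of the tubes of the Zariski neighbourhoods of the generic point. \'Etale cohomology commutes with this limit \cite[\S2.4]{Huber}. So $\xi$ vanishes on the tube of a dense open subset $\cU$ of the special fibre, which we may take to contain no cusps.

The complement of $\cU$ is finite. By Lemma \ref{lem:extend}, it maps to a finite subset of the projective scheme $\XX_G$, hence into an affine open subset $\cU'$. Since $\eta$ comes from the $H^1$ of a coherent sheaf on $\XX_G$, it vanishes on the tube of $\iota_m^{-1}(\cU')$.

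Regard $\xi$ and $\eta$ as classes on $X_m$, with coefficients in $R\jmath_*$ and $\jmath_!$ of the respective sheaves. They vanish on two open sets which cover $X_m$. So they lift to classes with disjoint supports, and their cup product is zero.
\end{proof}

\subsection{The computation at a generic point}

\begin{proposition}\label{prop:generic}
Over every generic field $L$, we have $\xi_m\approx\pm\xi_m'$.
\end{proposition}

\begin{proof}
Let $R$ be the ring of integers of the completed algebraic closure of $L$. The curve $\cE$ has ordinary reduction, and the residue field is separably closed. So there is an exact sequence of $G_L$-modules
\[ 0\to\Zp(1)\to T\xrightarrow{\ h\ }\Zp\to0, \]
normalised so that $\langle v,v'\rangle=h(v)v'$ for $v\in T$ and $v'\in\Zp(1)$. Its tensor product with $R$ is the Hodge--Tate sequence. This gives trivialisations $\omega\otimes R=\cL=R$ and $\cK=R(1)$, and we treat modular forms as scalars accordingly. Lift $z,x$ to a basis of $T$, and lift $y$ and $\zeta$ correspondingly.

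We have $\cL_1=R+p^{-m}h(y)R$, so $h(y)\in p^m\cL_1^{k_1}$. Both $\xi_m$ and $\xi_m'$ come from classes with $R$ in place of the factor $\cL_1^{k_1}$. Hence \emph{we may compute modulo $h(y)$}, as well as modulo $p^m$. If $h(y)$ is a unit, there is nothing to prove. Otherwise $h(x)\equiv h(z)\bmod h(y)$, and both are units, because $h$ is surjective.

For $v\in\{x,z\}$, the image of $v$ in $T/p^m$ is $G_L$-invariant. We can therefore define a cocycle
\[ c_v(\gamma)=\frac{(\gamma-1)v}{p^mh(v)}\in\Zp(1). \]
It represents the class of the extension
\begin{equation}\label{eq:cv}
0\to\Zp(1)\to T+p^{-m}\Zp\,v\xrightarrow{\ p^mh\ }\Zp\to0.
\end{equation}
We use \eqref{eq:cv}, for $v=z$, to trivialise $\cL_2$ and $\cK_2$. The element $x/h(x)-z/h(z)$ lies in $\Zp(1)$, and pairing it with $z$ shows that
\begin{equation}\label{eq:delta}
\frac{x}{h(x)}-\frac{z}{h(z)}=\frac{\zeta}{h(x)h(z)}.
\end{equation}

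\emph{Step 1: $\kappa(g_m)\approx\pm p^mF_m^{(2)}\,c_x$.}
The curve $\cE_0=\cE/\langle x\rangle$ has transcendental $j$-invariant modulo $p$. With its level $N$ structure, it defines an embedding $L_0\to L$, where $L_0$ is one of the finitely many fields of Lemma \ref{lem:Kummer}. Since $h(x)$ is a unit, $\cE$ is the quotient of $\cE_0$ by the connected part of $\cE_0[p^m]$, and $\langle x\rangle$ is the \'etale quotient of $\cE_0[p^m]$. So $\cE$, the point $x$ and all the $N$-torsion points are defined over $\cO_{L_0}$. The point $w/Q$ is therefore defined over $\cO_{L_0}$ too, and its reduction has order divisible by $p$. Hence $g_m\in\cO_{L_0}^\times$.

Apply Lemma \ref{lem:Kummer} to $g_m$ and $\cE_0$. The Tate module of $\cE_0$ is \eqref{eq:cv} with $v=x$. In the trivialisations given by that sequence, its class $e$ is $\pm c_x$, and $\dlog g_m$ is $-p^mF_m^{(2)}$. This proves the claim. The denominator is bounded because $L_0$ does not depend on $m$.

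\emph{Step 2: $e_2=-c_z$, and $e_2^{(k)}(x)\equiv(k+1)\bigl(\zeta/h(z)\bigr)^ke_2\bmod p^m$.}
Let $\pi:T_2\to\Zp(1)$ be the projection which kills $z$. Then $\gamma\pi=\pi-c_z(\gamma)h_2$, where $h_2=p^mh$. Splitting \eqref{eq:ek} by $\pi^{k+1}$, we see that $e_2^{(k)}$ is represented by the polynomial-valued cocycle
\[ \gamma\mapsto\frac{(\pi-c_z(\gamma)h_2)^{k+1}-\pi^{k+1}}{h_2}. \]
Now evaluate at $x$. We have $h_2(x)\equiv0\bmod p^m$, and $\pi(x)=\zeta/h(z)$ by \eqref{eq:delta}.

\emph{Step 3: $c_x\cup c_z\equiv\dfrac{\zeta}{h(x)h(z)}\,l_m\cup c_z\bmod p^m$.}
Apply $p^{-m}(\gamma-1)$ to \eqref{eq:delta}. Since $p^{-m}(\varepsilon(\gamma)-1)\equiv l_m(\gamma)\bmod p^m$, we obtain
\[ c_x-c_z\equiv\frac{\zeta}{h(x)h(z)}\,l_m. \]
Moreover $c_z\cup c_z=0$, by graded commutativity, since $p$ is odd.

Multiplying together the three steps, the powers of $\zeta$ cancel, and we find
\[ \xi_m\approx\pm j_0\,\frac{h(x)^{k_1-1}}{h(z)^{k_2+1}}\cdot p^mF_m^{(2)}\cdot l_m\cup e_2. \]
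Modulo $h(y)$ the fraction is $h(x)^{d-2}$. By Lemma \ref{lem:Katz}, the right-hand side is $\approx\pm\xi_m'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cong}]
By Proposition \ref{prop:generic}, Lemma \ref{lem:generic} applies to a bounded multiple of $\xi_m\mp\xi_m'$. Thus
\[ \xi_m\cup\eta\approx\pm j_0\,l_m\cup\Xi,\qquad\text{where }\Xi=p^mF_m^{(d)}\cdot e_2\cup\eta. \]
The class $\Xi$ is defined modulo every power of $p$: it lies in $H^2_c(Y_m,\Oh(1))$, with bounded denominators. By \eqref{eq:primitive}, its trace $\tr\Xi\in K_m$ has bounded denominators, and \eqref{eq:tr3} sends $l_m\cup\Xi$ to $\pm(\tr\Xi)\,l_m$. We may compute $\tr\Xi$ after inverting $p$. Then $e_2=e$, so Lemma \ref{lem:trace} gives $\tr\Xi=\pm p^mP_m(\eta,\Phi)$.
\end{proof}

\section{An explicit reciprocity law}

\subsection{The zeta integral}

For a test datum, put $P_m=\sum_iP_m(\eta_{\phi_i},\Phi_i)$. Let
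\[ \fe_c=c^2-\chi(c)^{-1}c^{2\bfj-k_1-k_2}\in\Lambda. \]

\begin{proposition}\label{prop:zeta}
After replacing $N$ by a power, there are a test datum, a constant $C\ne0$ and an element $b_0\in\Zp^\times$ such that, for all $\nu$ of conductor $p^r>1$ and all $m\ge r$,
\[ \alpha^{-m}\sum_{b\in(\ZZ/p^m)^\times}\nu(b)\,\gamma_bP_m=C\,\nu(b_0)\,\fe_c(j_0-\nu)\,\frac{1}{G(\nu)}\Bigl(\frac{p^{j_0+1}}{\alpha}\Bigr)^rL(\Pi,\nu,1+j_0). \]
\end{proposition}

\begin{proof}
The number $\gamma_bP_m$ is, up to a constant, an integral over the part of $Y_m(\CC)$ where $\zeta=e^{2\pi ib/p^m}$. On this part, the ad\`elic function $\nu\circ\det$ has the value $\nu(\pm b)$. The form $Q^{d-2}F^{(d)}_{w/Q}$ is a fixed non-zero multiple of the value at $s=1-d/2$ of the real-analytic Eisenstein series of weight $d$ attached to $\Phi_m$. So the sum over $b$ is a value of Asai's integral, which unfolds in the usual way \cite{Flicker}, \cite[\S5]{LLZ}. Omitting the smoothing by $c$ for the moment, and a possible factor $\nu(-1)$, a pure tensor $\phi\otimes\Phi$ contributes
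\begin{equation}\label{eq:unfold}
C\cdot[H(\Zp):U(p^m)]\cdot p^{m(k_1+k_2)/2}\cdot\prod_\ell Z_\ell\Bigr|_{s=1-d/2},
\end{equation}
where $U(p^m)$ is the principal congruence subgroup, the product is defined by analytic continuation, and
\[ Z_\ell=\int_{\stbt1*01\backslash H(\QQ_\ell)}W_\ell(g)\,\Phi_{m,\ell}\bigl((0,1)g\bigr)\,\nu(\det g)\,|\det g|^s\,dg. \]
Here $H(\ZZ_\ell)$ has volume $1$, and $\prod W_\ell$ is the Whittaker function of $\Pif(u_m)\phi$. It is taken with respect to the character $t\mapsto\psi(\tr_{F/\QQ}(\pm t/\sqrt D))$, where $\psi$ is the standard additive character. The power of $p$ in \eqref{eq:unfold} is the normalising factor from \S\ref{ss:surface}. The archimedean integral is a non-zero multiple of $\Gamma(s+\frac d2)\Gamma(s+1+\frac{k_1+k_2}2)$, which equals $\Gamma(k_2+2)$ at our point. So $C$ is non-zero, and independent of $m$ and $\nu$.

For $\ell\nmid Np$, the integral $Z_\ell$ is the local factor of $L(\Pi,\nu,s+1+\frac{k_1+k_2}2)$. For $\ell\mid N$, the local factor generates the fractional ideal of all such integrals. So it equals a finite sum of them, identically in $s$, and we choose the test datum accordingly. This choice works for every $\nu$, since $\nu$ is unramified at $\ell$. The primes $\ell\ne p$ thus contribute $L(\Pi,\nu,1+j_0)$.

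At $p$, let $W_\alpha$ be the $p$-stabilised Whittaker function with $W_\alpha(1)=1$. Write $\alpha^\circ=p^{-1-(k_1+k_2)/2}\alpha$. For some fixed $b_0\in\Zp^\times$, we have
\[ W_p\stbt t001=W_\alpha\bigl(\stbt t001u_m\bigr)=\psi_p(b_0t)\,(\alpha^\circ/p)^{m+v_p(t)}\qquad(v_p(t)\ge-m), \]
and the value is $0$ for $v_p(t)<-m$. Both $W_p$ and $\nu\circ\det$ are right-invariant under $U(p^m)$. In the Iwasawa decomposition, $\Phi_{m,p}$ restricts the compact variable to the group $\stbt{\Zp^\times}{\Zp}01U(p^m)$, in which $U(p^m)$ has index $p^{2m-1}(p-1)$. Hence
\[ [H(\Zp):U(p^m)]\,Z_p=p^{2m-1}(p-1)\int_{\Qp^\times}W_p\stbt t001\nu(t)|t|^{s-1}d^\times t. \]
Only the terms with $v_p(t)=-r$ contribute, and they give a Gauss sum. After multiplying by $p^{m(k_1+k_2)/2}$ and putting $s=1-d/2$, the result is
\[ p^{2m-r}\,p^{m(k_1+k_2)/2}\,(\alpha^\circ/p)^{m-r}\,p^{-rd/2}\,\nu(b_0)G(\nu^{-1})=\alpha^{m-r}p^{rj_0}\,\nu(b_0)G(\nu^{-1}). \]
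We use $G(\nu^{-1})=\nu(-1)p^r/G(\nu)$, and absorb all signs into $b_0$.

Finally, replacing $w$ by $cw$ dilates $\Phi_m$ by $c$ at the primes dividing $Np$. A central change of variable shows that this multiplies \eqref{eq:unfold} by $\chi(c)^{-1}\nu(c)^{-2}$. So the smoothing contributes $c^2-c^{2-d}\chi(c)^{-1}\nu(c)^{-2}=\fe_c(j_0-\nu)$.
\end{proof}

\subsection{Passing to the limit}

\begin{theorem}\label{thm:ERL}
Let $\bfz$ be the class of Theorem \ref{thm:ES} for this test datum. Then $\lambda:\Dcris(M)\to E$ is an isomorphism, and
\[ \lambda(\Col(\bfz))\in\Lambda^\times\cdot\fe_cL_p. \]
\end{theorem}

\begin{proof}
The Hochschild--Serre spectral sequence is compatible with cup products. So Theorem \ref{thm:ES}(i)--(ii), Proposition \ref{prop:lambda} and Theorem \ref{thm:cong} give
\[ \lambda_*(\bfz_m)\approx\pm j_0\,\alpha^{-m}\cdot p^mP_m\cdot l_m\pmod{p^m}. \]
Both sides are classes in $H^1(K_m,\cO_{\Cp})\otimes\cO_E$ with bounded denominators. Hence a bounded multiple of their difference is divisible by $p^m$ in this group.

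Fix $r\ge1$, and corestrict to $K_r$. By \cite{Tate}, we have $H^1(K_r,\Cp)=K_r\cdot\log\varepsilon$, and the image of $H^1(K_r,\cO_{\Cp})$ in this space is bounded. The corestriction of $p^mP_m\,l_m=P_m\log\varepsilon$ is $\tr_{K_m/K_r}(P_m)\log\varepsilon$. Letting $m\to\infty$ and using \eqref{eq:exp}, we obtain
\[ \lambda(\exp^*\bfz_r)=\pm j_0\lim_{m\to\infty}\alpha^{-m}\tr_{K_m/K_r}P_m. \]
Insert this in \eqref{eq:Col}, and apply Proposition \ref{prop:zeta}. For all $\nu$ of conductor $p^r>1$, this gives
\[ \lambda(\Col(\bfz))(j_0-\nu)=\pm j_0C\,\nu(b_0)\,\fe_c(j_0-\nu)\,\frac1{G(\nu)^2}\Bigl(\frac{p^{2j_0+2}}{\alpha_1^2\alpha_2\beta_2}\Bigr)^rL(\Pi,\nu,1+j_0). \]
By Theorem \ref{thm:Lp}, the right-hand side is the value at $j_0-\nu$ of
\[ \pm j_0\,C\,\Omega_{j_0}^{-1}\,b_0^{\,j_0-\bfj}\,\fe_cL_p. \]
Each component of $\operatorname{Spec}\Lambda$ contains infinitely many of the points $j_0-\nu$, so this element equals $\lambda(\Col(\bfz))$. It is non-zero by Note \ref{note:nonzero}, and therefore so is $\lambda$.
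\end{proof}

\section{Arithmetic applications}

\subsection{Descent}

We call a character $\rho$ of $\Zp^\times$ \emph{critical} if $\rho=j+\nu$, with $j_0\le j\le k_1$ and $\nu$ of finite order. The next lemma is standard; compare \cite[\S11]{KLZ}.

\begin{lemma}\label{lem:control}
If $\rho$ is critical, then
\[ \dim\fS\otimes_{\Lambda,\rho}E=\dim\Hf(\QQ,V(1+\rho))=\dim\Hf(\QQ,V^*(-\rho)). \]
\end{lemma}

\begin{proof}
By the hypothesis on the Euler factor, no Jordan--H\"older factor of $V|_{G_{\Qp}}$ becomes trivial over $\Qp(\mu_{p^\infty})$. So $A$ and $A/A^+$ have finite groups of invariants over this field. By inflation--restriction, the first number is therefore the dimension of the space of classes in $H^1(\QQ,V(1+\rho))$ which are unramified away from $p$, and come from the annihilator of $\cF^2$ at $p$.

This annihilator has positive weights in $V(1+\rho)$, the quotient by it has non-positive weights, and no Jordan--H\"older factor is $E$ or $E(1)$. So the condition at $p$ is the Bloch--Kato condition, which proves the first equality.

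The second equality is the Poitou--Tate Euler characteristic formula. The $H^0$ terms vanish, while the Bloch--Kato tangent space and the invariants of complex conjugation both have dimension $2$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

By Theorems \ref{thm:ES}(iii) and \ref{thm:ERL},
\begin{equation}\label{eq:div}
\operatorname{char}_\Lambda\fS\ \text{ divides }\ \fe_cL_p\qquad\text{for every $c>1$ prime to $6Np$}.
\end{equation}
In particular, $\fS$ is torsion. It remains to remove $\fe_c$. In \cite{GLZ} this is done with the functional equation; we use the corresponding duality of Selmer groups.

Let $\rho$ be a closed point of $\operatorname{Spec}\Lambda$. If $\fe_c(\rho)\ne0$ for some $c$, then \eqref{eq:div} gives the required divisibility at $\rho$. Suppose instead that $\fe_c(\rho)=0$ for all $c$. Since $\chi$ has conductor prime to $p$, this forces
\[ \chi=1,\qquad\rho=\tfrac{k_1+k_2}2+1+\nu\quad\text{with }\nu^2=1. \]
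As $d\ge2$, both $\rho$ and $\rho'=\rho-1$ are critical. We have $\fe_c(\rho')=c^2-1\ne0$, and $L_p(\rho')\ne0$ by Note \ref{note:nonzero}. So \eqref{eq:div} and Lemma \ref{lem:control} show that $\Hf(\QQ,V^*(-\rho'))=0$.

Since $\chi=1$, we have $V^*\cong V(k_1+k_2+2)$, and hence $V^*(-\rho')\cong V(1+\rho)$. By Lemma \ref{lem:control} again, $\rho$ is not in the support of $\fS$. So the divisibility holds at $\rho$ too, which proves (ii).

For $j_0\le j\le k_1$ we have $L_p(j)\ne0$, by Note \ref{note:nonzero}. By (ii), the point $j$ is not in the support of $\fS$, and Lemma \ref{lem:control} gives (i). \qed

\end{document}
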